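\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Large solutions of a singular chemotaxis system in $\R^3$]{Global large solutions, partial regularity and asymptotics of a singular PDE-ODE chemotaxis system in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Cauchy problem in $\R^3$ for the model of tumor angiogenesis with logarithmic sensitivity and a consumed, non-diffusing signal. The known results on its global regularity and large-time behavior require a smallness condition. We remove this condition in the framework of partial regularity. For bounded data of finite entropy and arbitrary size, with no symmetry and with jumps and vacuum allowed, we construct a global weak solution satisfying a local entropy inequality. We prove that every such solution is regular for all times outside a single compact set of one-dimensional Hausdorff measure zero, and that it converges to the constant state, uniformly away from this set. This is a theorem of Caffarelli--Kohn--Nirenberg type for a system in which one unknown is never smoothed. The missing dissipation is supplied by the effective viscous flux, which we localize and estimate in the time variable defined by the local mean of the cell density.
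\end{abstract}

\subjclass[2020]{35B65, 35B40, 35D30, 35Q92, 92C17}
\keywords{Chemotaxis, large data, suitable weak solutions, partial regularity, effective viscous flux}
\maketitle

\section{Introduction}
We are interested in large solutions of the chemotaxis system
\begin{equation}\label{ks}
\begin{cases}
u_t=\Delta u-\chi\nabla\cdot(u\nabla\ln c),\\
c_t=-\mu uc,
\end{cases}\qquad x\in\R^3,\ t>0,
\end{equation}
where $\chi,\mu>0$ and $u$ tends to a constant $\bar u>0$ at infinity. In the theory of tumor angiogenesis \cite{LSN}, $u$ is the density of endothelial cells and $c$ is the concentration of a growth factor which attracts the cells and is consumed by them. The system also belongs to the families introduced by Keller and Segel \cite{KS} for bacterial bands and by Othmer and Stevens \cite{OS} for reinforced random walks.

Replacing $c$ by $c^\chi$, $u$ by $u/\bar u$ and $(x,t)$ by $(\sqrt{\chi\mu\bar u}\,x,\chi\mu\bar u\,t)$, we may take $\chi=\mu=\bar u=1$. The singularity at $c=0$ is removed by the Cole--Hopf transformation $\bv=-\nabla\ln c$ of \cite{LS,WH}, which leads to
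\begin{equation}\label{hp}
\begin{cases}
u_t-\Delta u=\nabla\cdot(u\bv),\\
\bv_t=\nabla u,\\
(u,\bv)|_{t=0}=(u_0,\bv_0).
\end{cases}
\end{equation}
Our only assumptions on the data are
\begin{equation}\label{data}
u_0\ge0,\qquad (u_0-1,\bv_0)\in L^2(\R^3)\cap L^\infty(\R^3),\qquad \nabla\times\bv_0=0.
\end{equation}

In one dimension, large solutions of \eqref{hp} are global and their dynamics is well understood \cite{GXZZ,LPZ1,LPZ2}. In higher dimensions, local existence and blow-up criteria were obtained in \cite{LLZ,FZ}. Global solutions near the constant state were constructed in Sobolev spaces \cite{LLZ,DL,WXY}, in critical Besov spaces \cite{Hao}, and for data of small energy \cite{WWZ}. Discontinuous data of small energy were treated in the plane by Peng, Wang and Zhu \cite{PWZ}. For the three-dimensional theory of such data, including optimal decay rates, see Chen and Peng \cite{CP}. For large data, Corrias, Perthame and Zaag \cite{CPZ1,CPZ2} constructed weak solutions by an entropy method for sensitivities less singular than that of \eqref{ks}. To our knowledge, the regularity and the large-time behavior of general large solutions of \eqref{hp} in $\R^3$ have remained open.

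The difficulty can be seen from the entropy. Put
\[
H(s|b)=s\ln\frac sb-s+b,\qquad \mathcal E(t)=\int_{\R^3}\Big(H(u|1)+\frac12|\bv|^2\Big)dx .
\]
Smooth solutions satisfy $\mathcal E'=-4\int|\nabla\sqrt u|^2dx$. The equations are invariant under
\begin{equation}\label{scale}
(u,\bv)(x,t)\mapsto(r^2u,\,r\bv)(x_0+rx,\,r^2t),
\end{equation}
and the entropy is supercritical for this scaling by one power of $r$, like the energy of the three-dimensional Navier--Stokes equations. It is therefore natural to ask for an analogue of the partial regularity theory of Scheffer \cite{Sch} and Caffarelli, Kohn and Nirenberg \cite{CKN}. For chemotaxis-fluid systems with a diffusing signal and a non-singular sensitivity, such a theory was developed in \cite{CLW,CLWW}. For the corresponding fluid-free system, global regularity was recently proved by Shi, Wang and Yang \cite{SWY}. These works use the parabolic smoothing of the signal and the dissipation of its second derivatives.

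Neither is available for \eqref{hp}. The entropy dissipation does not involve $\bv$, and a singularity of $\bv$ need not disappear at later times. Regularity at a point thus depends on the whole past, and parabolic cylinders have to be replaced by tubes $B_r(x_0)\times(0,T)$. Their rescaled length $T/r^2$ is unbounded, so all local estimates must be independent of the length of the time interval. To obtain such estimates we use the effective viscous flux
\begin{equation}\label{flux}
\bF=\nabla u+u\bv,\qquad\text{for which}\qquad \nabla\cdot\bF=u_t,\quad \bv_t+u\bv=\bF .
\end{equation}
These identities were used for solutions of small energy in \cite{PWZ}, following Hoff \cite{Hoff} and Lions \cite{Lions}. For large solutions the damping rate $u$ has no positive lower bound, and the rescaling \eqref{scale} multiplies it by $r^2$. We therefore measure time by $d\tau=a(t)\,dt$, where $a(t)$ is the mean of $u$ over the ball under consideration. In the variable $\tau$ the damping has unit strength at every scale, and \eqref{flux} shows that $\bv$ is harmonic up to errors of higher order.

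We now define the class of solutions. Let $\eta(s)=s\ln s-s$.

\begin{definition}[Suitable weak solutions]\label{def}
Let $0<T\le\infty$. A pair $(u,\bv)$ with $u\ge0$ is a suitable weak solution of \eqref{hp} on $[0,T)$ if the following hold.
\begin{enumerate}
\item[(a)] The map $t\mapsto(u,\bv)(t)$ is weakly continuous from $[0,T)$ to $L^1_{\rm loc}\times L^2$, it equals $(u_0,\bv_0)$ at $t=0$, and
\[
\sup_{0\le t<T}\mathcal E(t)+\int_0^T\!\!\int|\nabla\sqrt u|^2\,dxdt<\infty .
\]
\item[(b)] The equations in \eqref{hp} hold in the sense of distributions.
\item[(c)] For every $t\in(0,T)$ and every nonnegative $\psi\in C_c^\infty(\R^3)$,
\begin{equation}\label{lei}
\begin{split}
\Big[\int\psi\Big(\eta(u)+\frac12|\bv|^2\Big)dx\Big]_0^t&+4\int_0^t\!\!\int\psi|\nabla\sqrt u|^2\,dxds\\
&\le\int_0^t\!\!\int\big(\eta(u)\Delta\psi-u\ln u\;\bv\cdot\nabla\psi\big)\,dxds .
\end{split}
\end{equation}
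\end{enumerate}
\end{definition}

All terms are well defined, see \eqref{integr} below. Our main result is the following, where $\mathcal H^1$ denotes the one-dimensional Hausdorff measure.

\begin{theorem}\label{th1}
Assume \eqref{data}.
\begin{enumerate}
\item[(i)] Problem \eqref{hp} has a suitable weak solution on $[0,\infty)$ with
\begin{equation}\label{gei}
\mathcal E(t)+4\int_0^t\!\!\int|\nabla\sqrt u|^2\,dxds\le\mathcal E(0)\qquad\text{for all }t>0.
\end{equation}
\item[(ii)] For every suitable weak solution on $[0,T)$, $0<T\le\infty$, there is a compact set $\Sigma\subset\R^3$ with $\mathcal H^1(\Sigma)=0$ such that
\[
u,\bv\in L^\infty\big((\R^3\setminus O)\times(0,T)\big)\qquad\text{for every open set }O\supset\Sigma .
\]
The functions $u$ and $\bF$ are locally H\"older continuous in $(\R^3\setminus\Sigma)\times(0,T)$. If $u_0$ and $\bv_0$ are smooth, then $u,\bv\in C^\infty((\R^3\setminus\Sigma)\times[0,T))$.
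\item[(iii)] If $T=\infty$ in {\rm(ii)}, then for every open $O\supset\Sigma$ and $1\le p<2$, as $t\to\infty$,
\begin{gather}
\norm{(u-1,\bv)(t)}_{L^\infty(\R^3\setminus O)}\to0,\label{conv1}\\
\sup_{x\in\R^3}\Big(\norm{u(t)-1}_{L^1(B_1(x))}+\norm{\bv(t)}_{L^p(B_1(x))}\Big)\to0 .\label{conv2}
\end{gather}
\end{enumerate}
\end{theorem}

\begin{remark}
The set $\Sigma$ does not depend on time, even when $T=\infty$. A classical solution with $(u_0-1,\bv_0)\in H^3$ and $u_0>0$ is suitable on its maximal interval of existence, so it can become unbounded only on a compact $\mathcal H^1$-null set. For axisymmetric data, the solution and the set $\Sigma$ constructed below are axisymmetric. Since $\Sigma$ contains no circle, it then lies on the axis.
\end{remark}

\begin{remark}
We do not decide whether $\Sigma$ is always empty, and we do not prove uniqueness. Part (i) follows from a standard entropy and compactness argument. The main assertions are (ii) and (iii).
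\end{remark}

To prove (ii), we show that $x_0$ is a regular point whenever
\[
\limsup_{r\to0}\frac1r\int_0^T\!\!\int_{B_r(x_0)}|\nabla\sqrt u|^2\,dxdt<\varepsilon_0
\]
for an absolute constant $\varepsilon_0>0$. Three local estimates are combined: a Caccioppoli inequality derived from \eqref{lei}, a harmonic approximation of $\bv$ derived from \eqref{flux}, and a caloric approximation of $u$ which remains valid near vacuum.

For the original unknowns, the result reads as follows. Recall that if $\nabla\ln c_0\in L^2(\R^3)$, then $\ln(c_0/c_\infty)\in L^6(\R^3)$ for a unique constant $c_\infty>0$.

\begin{theorem}\label{th2}
Let $\chi=\mu=1$, $u_0\ge0$, $c_0>0$ and $(u_0-1,\nabla\ln c_0)\in L^2(\R^3)\cap L^\infty(\R^3)$. Then \eqref{ks} has a global distributional solution $(u,c)$ with data $(u_0,c_0)$ and $c>0$ a.e., such that $(u,-\nabla\ln c)$ has all the properties in Theorem \ref{th1}. For every open $O\supset\Sigma$ there is $C_O\ge1$ such that
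\[
C_O^{-1}e^{-t}\le c\le C_Oe^{-t}\quad\text{in }(\R^3\setminus O)\times[0,\infty),
\]
and $\norm{e^tc(t)-c_\infty}_{L^\infty(\R^3\setminus O)}\to0$ as $t\to\infty$.
\end{theorem}

Section 2 contains the elementary tools and the localized form of \eqref{flux}. The estimates for suitable weak solutions are derived in Section 3. Theorems \ref{th1} and \ref{th2} are proved in Sections 4 and 5.

\section{Preliminaries}

\noindent{\bf Notations.}
\begin{itemize}
\item $B_r=B_r(x_0)$ is a ball, and $(f)_r$ is the mean of $f$ over $B_r$.
\item $\norm{\cdot}_p$ is the norm of $L^p(B_1)$, and $\norm{\cdot}_{L^p}$ is that of $L^p(\R^3)$.
\item In Sections 2 and 3, $C$ is an absolute constant and $C_\theta$ depends only on $\theta$, unless stated otherwise. Neither depends on $T$.
\item $M_0=\norm{u_0}_{L^\infty}+\norm{\bv_0}_{L^\infty}^2$.
\end{itemize}

For $s\ge0$, $b>0$ and $\zeta=\sqrt s-\sqrt b$ we have
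\begin{equation}\label{elem}
\begin{gathered}
\zeta^2\le H(s|b)\le C\zeta^2\big(1+(s/b)^{1/6}\big),\qquad s\le H(s|b)+2b,\\
s|\ln(s/b)|\le H(s|b)+2\sqrt b\,|\zeta|+\zeta^2 .
\end{gathered}
\end{equation}
By homogeneity these reduce to the case $b=1$, which is elementary. Hence a suitable weak solution satisfies
\begin{equation}\label{z}
z:=\sqrt u-1\in L^\infty(0,T;L^2)\cap L^2(0,T;L^6).
\end{equation}
By interpolation, on bounded subsets of space-time,
\begin{equation}\label{integr}
u\in L^{7/6}_tL^{7/3}_x,\qquad u\ln u\in L_t^{14/13}L_x^{28/13},\qquad \nabla u\in L^1_tL^{3/2}_x\cap L^2_tL^1_x .
\end{equation}
Also $\bv(t)=\bv_0+\nabla\int_0^tu\,ds$ is curl-free for every $t$.

The first lemma is a form of the Poincar\'e inequality.

\begin{lemma}\label{poin}
Let $f\ge0$, $a=(f)_1$ and $I=\norm{\nabla\sqrt f}_2^2<\infty$. Let $\omega$ be a bounded probability density on $B_1$ and $b=\int\omega f\,dx$. Then, for $2\le p\le6$ and every constant $k\ge0$,
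\begin{gather*}
\norm{\sqrt f-\sqrt b}_p\le C\norm{\sqrt f-k}_p,\qquad \norm{\sqrt f-\sqrt b}_6\le C\sqrt I,\qquad a\le 2b+CI,\\
\norm{f-a}_1+\norm{\nabla f}_1\le C\sqrt{aI},\qquad \norm{f-a}_3\le C\big(\sqrt{aI}+I\big),
\end{gather*}
where $C$ depends only on $\sup\omega$.
\end{lemma}
\begin{proof}
The triangle inequality in $L^2(\omega\,dx)$ gives $|\sqrt b-k|\le C\norm{\sqrt f-k}_2$, which proves the first bound. The second follows from the Sobolev--Poincar\'e inequality with $k=(\sqrt f)_1$. It applies in particular to $b=a$. The remaining bounds follow from $f\le2b+2(\sqrt f-\sqrt b)^2$, $f-a=(\sqrt f-\sqrt a)(\sqrt f+\sqrt a)$ and $\nabla f=2\sqrt f\,\nabla\sqrt f$.
\end{proof}

Next we solve the divergence of the damped equation in \eqref{flux}, with $u$ replaced by an arbitrary function of time.

\begin{lemma}\label{evf}
Let $a\ge0$ be a bounded measurable function on $[0,T)$, and set
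\[
\tau(t)=\int_0^ta\,ds,\qquad (\K h)(t)=\int_0^te^{\tau(s)-\tau(t)}h(s)\,ds .
\]
Then $\int_0^Tae^{-\tau}dt\le1$ and
\begin{equation}\label{hardy}
\int_0^Ta\,|\K(\sqrt a\,h)|^2dt\le\int_0^Th^2dt,\qquad \int_0^Ta\,|\K h|^2dt\le\Big(\int_0^T|h|\,dt\Big)^2 .
\end{equation}
Moreover, every suitable weak solution satisfies
\begin{equation}\label{divv}
\nabla\cdot\bv=k+f+\nabla\cdot\bg ,
\end{equation}
where $k=a-\K(a^2)$ is independent of $x$ and
\[
f=u-a-e^{-\tau}u_0-\K\big(a(u-a)\big),\qquad \bg=e^{-\tau}\bv_0-\K\big((u-a)\bv\big).
\]
\end{lemma}
\begin{proof}
We have $\K a\le1$ and $\int_s^Ta(t)e^{\tau(s)-\tau(t)}dt\le1$, so that $\int_0^Ta\,\K|h|\,dt\le\int_0^T|h|\,dt$. Now \eqref{hardy} follows from $|\K(\sqrt a\,h)|^2\le\K a\cdot\K(h^2)$ and from $|\K h|\le\int_0^T|h|\,dt$.

Taking the divergence of $\bv_t+u\bv=\bF$ and using $\nabla\cdot\bF=u_t$, we see that $G=\nabla\cdot\bv-u$ satisfies
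\[
G_t+aG=-au-\nabla\cdot\big((u-a)\bv\big).
\]
After pairing with a test function of $x$, this is a scalar linear ODE. Its solution gives \eqref{divv}.
\end{proof}

The last tool is a classical inequality of Morrey type. We include the short proof.

\begin{lemma}\label{morrey}
Let $0<\beta<1$, and suppose that $\int_{B_\rho(y)}|\mathbf b|^2dx\le L^2\rho^{1+2\beta}$ for all $y\in\R^3$ and $0<\rho\le1$. Then for all such $y,\rho$ and all $f\in H^1_0(B_\rho(y))$,
\[
\norm{\mathbf bf}_{L^2}\le C_\beta L\rho^\beta\norm{\nabla f}_{L^2}.
\]
\end{lemma}
\begin{proof}
Extend $f$ by zero. Let $f_j$ be obtained by averaging $f$ over the cubes of nested grids of mesh $\rho_j=2^{-j}\rho$, $j\ge0$, and put $f_{-1}=0$. The function $f_j-f_{j-1}$ is constant on cubes of side $\rho_j$. By the hypothesis and the Poincar\'e inequality,
\[
\norm{\mathbf b(f_j-f_{j-1})}_{L^2}\le CL\rho_j^{\beta-1}\norm{f_j-f_{j-1}}_{L^2}\le CL\rho_j^{\beta}\norm{\nabla f}_{L^2}.
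\]
Summing over $j$ and using Fatou's lemma completes the proof.
\end{proof}

\section{A Priori Estimates for Suitable Weak Solutions}
In this section $(u,\bv)$ is a suitable weak solution on $[0,T)$ with data satisfying \eqref{data}. Given $x_0$ and $r$, we put $a_r(t)=(u(t))_r$ and
\begin{equation}\label{quant}
\begin{aligned}
X(r)&=\frac1r\int_0^T\!\!\int_{B_r}|\nabla\sqrt u|^2dxdt, &\qquad V(r)&=\frac1r\sup_{t}\int_{B_r}|\bv|^2dx,\\
Z(r)&=\int_0^T\big(|\sqrt u-\sqrt{a_r}|\big)_r^2\,dt, & W(r)&=r^2\int_0^Ta_r\,\big(|\bv|^{6/5}\big)_r^{5/3}dt,\\
A(r)&=r^2\sup_ta_r(t), & \kappa(r)&=M_0r^2 .
\end{aligned}
\end{equation}
We write $X(x_0,r)$, and so on, when the center matters. These quantities are invariant under \eqref{scale}. So is \eqref{lei}, because the terms containing $\ln r^2$ cancel by the first equation of \eqref{hp}. Local estimates may therefore be proved for $x_0=0$ and $r=1$. In that case we write
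\[
a=a_1(t),\qquad I=\norm{\nabla\sqrt{u(t)}}_2^2,
\]
and we have $u_0\le\kappa$, $|\bv_0|^2\le\kappa$. Lemma \ref{poin} gives $Z\le CX$.

We first show that $W$ is finite. This is not obvious when $T=\infty$.

\begin{lemma}\label{finite}
It holds that
\begin{equation}\label{vL2}
\int_0^T\sup_{x_0\in\R^3}\norm{\bv(t)}^2_{L^{6/5}(B_1(x_0))}\,dt<\infty .
\end{equation}
Consequently, for each $r\in(0,1]$ the quantities \eqref{quant} are bounded uniformly in $x_0$.
\end{lemma}
\begin{proof}
Let $n=u-1=2z+z^2$. By \eqref{z}, on $\R^3\times(0,T)$,
\[
n\in L^2_tL^6_x+L^2_tL_x^{3/2},\qquad z\bv\in L^2_tL_x^{3/2},\qquad z^2\bv\in L^1_tL_x^{6/5}.
\]
Let $\Pi$ be a smooth Fourier cutoff, supported in $|\xi|\le1$ and equal to one near $\xi=0$. Lemma \ref{evf} with $a\equiv1$ gives
\[
\nabla\cdot\bv=n-e^{-t}n(0)-\K n+\nabla\cdot\big(e^{-t}\bv_0-\K(n\bv)\big).
\]
Here $\K$ maps $L^1_t+L^2_t$ into $L^2_t$. Since $\bv$ is curl-free, $(1-\Pi)\bv=(1-\Pi)\nabla\Delta^{-1}\nabla\cdot\bv$. The operators $(1-\Pi)\nabla\Delta^{-1}$ and $(1-\Pi)\nabla^2\Delta^{-1}$ are bounded on $L^p$ for $1<p<\infty$. Hence $(1-\Pi)\bv\in L^2(0,T;L^{6/5}+L^6)$.

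For the low frequencies, $Y=(\hat n,\,i\xi\cdot\hat\bv/|\xi|)^{\top}$ solves
\[
Y_t=|\xi|\begin{pmatrix}-|\xi|&1\\-1&0\end{pmatrix}Y+\begin{pmatrix}i\xi\cdot\widehat{n\bv}\\0\end{pmatrix}.
\]
The displayed matrix has eigenvalues $-|\xi|/2\pm i\sqrt{1-|\xi|^2/4}$ and is uniformly diagonalizable for $|\xi|\le1$. So the solution operator is bounded there by $Ce^{-t|\xi|^2/2}$. Since $|\hat\bv|\le|Y|$, the H\"older and Hausdorff--Young inequalities give
\[
\begin{split}
\norm{\Pi\bv(t)}_{L^\infty}\le{}& C(1+t)^{-3/4}\norm{(u_0-1,\bv_0)}_{L^2}\\
&+C\int_0^t(1+t-s)^{-3/2}\big(\norm{z\bv}_{L^{3/2}}+\norm{z^2\bv}_{L^{6/5}}\big)ds .
\end{split}
\]
The right-hand side is in $L^2(0,T)$, which proves \eqref{vL2}. The last assertion follows from \eqref{vL2} and $u\le H(u|1)+2$.
\end{proof}

The next lemma is a Caccioppoli inequality. We take the entropy relative to a weighted spatial mean of $u$. This device goes back to \cite{GS} for quadratic energies, and a version for entropies appears in \cite{BRZ}.

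\begin{lemma}\label{cacc}
Let $R=\kappa+Z^{3/10}X^{7/10}+\sqrt{XW}+X\sqrt V$. For $0<\theta\le1/2$,
\begin{gather}
X(r/2)+V(r/2)\le CR(r),\label{XV}\\
A(\theta r)\le C\theta^2A(r)+C_\theta R(r).\label{A}
\end{gather}
\end{lemma}
\begin{proof}
Let $r=1$. Fix $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1$ and $\varphi=1$ on $B_{1/2}$. Then $\psi=\varphi^3$ satisfies $|\nabla\psi|+|\Delta\psi|\le C\psi^{1/6}$. The weighted mean $\alpha(t)=\int\psi u\,dx/\int\psi\,dx$ is absolutely continuous, $\alpha\le Ca$, and
\begin{equation}\label{alpha}
\alpha'\int\psi\,dx=\int(u\Delta\psi-u\bv\cdot\nabla\psi)\,dx .
\end{equation}
Let $b=\alpha+\epsilon$ with $\epsilon>0$. Multiply \eqref{alpha} by $\ln b$, integrate in time, and subtract the result from \eqref{lei}. Since $\int\Delta\psi\,dx=0$, we obtain
\begin{equation}\label{c1}
\begin{split}
\Big[\int\psi\Big(\eta(u)-\eta(b)&+\frac12|\bv|^2\Big)dx\Big]_0^t+4\int_0^t\!\!\int\psi|\nabla\sqrt u|^2dxds\\
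&\le\int_0^t\!\!\int\Big(H(u|b)\Delta\psi-u\ln\frac ub\;\bv\cdot\nabla\psi\Big)dxds .
\end{split}
\end{equation}
Put $\zeta=\sqrt u-\sqrt b$ and $\Theta=1+(\psi u/b)^{1/6}$. The choice of $b$ gives $\norm{\Theta}_6\le C$. By \eqref{elem} and H\"older's inequality, the spatial integral on the right of \eqref{c1} is at most
\[
\begin{split}
C\int_{B_1}\Big(\zeta^2\Theta(1+|\bv|)&+\sqrt b\,|\zeta||\bv|\Big)dx\\
&\le C\Big(\norm{\zeta}_{12/5}^2+\norm{\zeta}_6^2\norm{\bv}_2+\sqrt b\,\norm{\zeta}_6\norm{\bv}_{6/5}\Big).
\end{split}
\]
With $t$ fixed we let $\epsilon\to0$, so that $b=\alpha$. Lemma \ref{poin} and interpolation give
\[
\norm{\zeta}_6^2\le CI,\qquad \norm{\zeta}_{12/5}^2\le C\norm{\sqrt u-\sqrt a}_{12/5}^2\le C\norm{\sqrt u-\sqrt a}_1^{3/5}I^{7/10}.
\]
Thus the time integral is bounded by $C(Z^{3/10}X^{7/10}+X\sqrt V+\sqrt{XW})$.

On the left, $\int\psi(\eta(u)-\eta(\alpha))dx=\int\psi H(u|\alpha)dx$, which is understood as zero when $\alpha=0$. At $t=0$ this is at most $C\alpha\ln(\kappa/\alpha)\le C\kappa$. We conclude that
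\[
\sup_t\int\psi\big(H(u|\alpha)+|\bv|^2\big)dx+\int_0^T\!\!\int\psi|\nabla\sqrt u|^2dxdt\le CR(1).
\]
This proves \eqref{XV}. Averaging $u\le2\alpha+H(u|\alpha)$ over $B_\theta$ gives \eqref{A}.
\end{proof}

We now use the effective viscous flux. It is essential that the following estimate contains no term of the form $C_\theta X$.

\begin{lemma}\label{lemW}
For $0<\theta\le1/2$,
\begin{equation}\label{W}
W(\theta r)\le C\theta^2W(r)+C_\theta\big(A^2X+VX+VX^2+\kappa+\kappa^2\big)(r).
\end{equation}
\end{lemma}
\begin{proof}
Let $r=1$ and apply Lemma \ref{evf} with $a=(u)_1$. By Lemma \ref{poin},
\[
\norm{u-a}_1\le C\sqrt{aI},\qquad \norm{(u-a)\bv}_{6/5}\le\norm{u-a}_3\norm{\bv}_2\le C\sqrt V\big(\sqrt{aI}+I\big).
\]
Therefore
\[
\begin{split}
\norm{f}_1&\le C\big(\sqrt{aI}+\kappa e^{-\tau}+\K(\sqrt a\cdot a\sqrt I)\big),\\
\norm{\bg}_{6/5}&\le C\big(\sqrt\kappa\,e^{-\tau}+\sqrt V\,\K(\sqrt{aI})+\sqrt V\,\K I\big),
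\end{split}
\]
and \eqref{hardy} yields
\begin{equation}\label{fg}
\int_0^Ta\big(\norm{f}_1^2+\norm{\bg}_{6/5}^2\big)dt\le C\big(A^2X+\kappa^2+\kappa+VX+VX^2\big).
\end{equation}
Define $\bv_1=\nabla\Delta^{-1}\big(1_{B_1}f+\nabla\cdot(1_{B_1}\bg)\big)$. Since $|x|^{-2}\in L^{6/5}_{\rm loc}$, Young's inequality and the Calder\'on--Zygmund theorem give
\[
\norm{\bv_1}_{6/5}\le C\big(\norm{f}_1+\norm{\bg}_{6/5}\big).
\]
In $B_1$ the field $\bv-\bv_1$ is curl-free, and by \eqref{divv} its divergence does not depend on $x$. Hence it is harmonic, and
\[
\big(|\bv|^{6/5}\big)_\theta^{5/3}\le C\norm{\bv}_{6/5}^2+C_\theta\norm{\bv_1}_{6/5}^2 .
\]
The left-hand side is also bounded by $C_\theta V$. Finally, $u\le2a+2(\sqrt u-\sqrt a)^2$ implies $a_\theta\le2a+C_\theta I$. It follows that
\[
W(\theta)\le C\theta^2\int_0^Ta\norm{\bv}_{6/5}^2dt+C_\theta\int_0^Ta\norm{\bv_1}_{6/5}^2dt+C_\theta VX ,
\]
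and \eqref{fg} completes the proof.
\end{proof}

The third estimate compares $u$ with a caloric function.

\begin{lemma}\label{lemZ}
For $0<\theta\le1/2$,
\begin{equation}\label{Z}
Z(\theta r)\le C\theta X(r)+C_\theta\big(W+X\sqrt V+\kappa\big)(r).
\end{equation}
\end{lemma}
\begin{proof}
Let $r=1$. Extend $u$ and $\bv$ by zero to negative times, so that
\[
u_t-\Delta u=\nabla\cdot(u\bv)+u_0\,\delta_{t=0}.
\]
For $t\in(0,T)$ let $J=(t-1,t)$. For a function $q\ge0$ of time which vanishes for negative times, write
\[
q^*=\int_J(t-s)^{-1/2}q(s)\,ds .
\]
Then $\int_Jq\,ds\le q^*$ and $\int_0^Tq^*dt\le2\int_0^Tq\,dt$. Set
\begin{gather*}
P_1=\norm{\nabla u}_1^*,\qquad P_2=\norm{u\bv}_1^*+\kappa1_{\{t\le1\}},\\
L=\big(a\norm{\bv}_{6/5}^2\big)^*+\sqrt V\,I^*+\kappa1_{\{t\le1\}} .
\end{gather*}
We fix $t\ne1$ for which $I^*$ and $L$ are finite, as is the case for almost every $t$. Lemma \ref{poin} gives
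\begin{equation}\label{uv}
\norm{u\bv}_1\le C\big(a\norm{\bv}_{6/5}+\sqrt V\,I\big),
\end{equation}
and then, by the Cauchy--Schwarz inequality,
\begin{equation}\label{P}
P_1\le C\sqrt{a^*I^*},\qquad P_2\le C\big(\sqrt{a^*L}+L\big).
\end{equation}

{\bf Step 1.} For $t-1<s\le t$ define
\begin{equation}\label{u1}
u_1(s)=\int_{t-1}^se^{(s-s')\Delta}\nabla\cdot(1_{B_1}u\bv)(s')\,ds'+1_{\{t-1<0\le s\}}\,e^{s\Delta}(1_{B_1}u_0).
\end{equation}
The heat kernel bounds give $\norm{u_1(t)}_1+\int_J\norm{u_1}_1ds\le CP_2$. Let $\alpha$ be the weighted mean in \eqref{alpha}. Its jump at time zero is at most $\kappa$, so its oscillation on $J$ is at most $C(P_1+P_2)$. Also $\norm{u-\alpha}_1\le C\norm{\nabla u}_1$. Hence
\[
h(s)=u(s)-\alpha(t)-u_1(s)
\]
is caloric in $B_1\times J$ and satisfies $\int_J\norm{h}_1ds\le C(P_1+P_2)$. Interior estimates for the heat equation, together with the weak continuity in time, give $|h(t)|+|\nabla h(t)|\le C(P_1+P_2)$ in $B_{1/2}$. With $a_\theta=a_\theta(t)$ we infer that
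\begin{equation}\label{D}
D:=\big(|u(t)-a_\theta|\big)_\theta\le C\theta P_1+C_\theta P_2,\qquad \sup_J\alpha\le a_\theta+CP_1+C_\theta P_2 .
\end{equation}

{\bf Step 2.} Since $a\le2\alpha+CI$, it follows from \eqref{P} and \eqref{D} that
\[
a^*\le C\big(a_\theta+I^*+\sqrt{a^*I^*}\big)+C_\theta\big(\sqrt{a^*L}+L\big).
\]
By Young's inequality, $a^*\le C(a_\theta+I^*)+C_\theta L$. We insert this into \eqref{P} and the bound for $D$, and use $C_\theta\sqrt{I^*L}\le\theta I^*+C_\theta' L$. The result is
\[
D\le\sqrt{a_\theta S}+S,\qquad S=C\theta I^*+C_\theta L .
\]
If $a_\theta>S$, then $|\sqrt u-\sqrt{a_\theta}|\le|u-a_\theta|/\sqrt{a_\theta}$ gives
\[
\big(|\sqrt u-\sqrt{a_\theta}|\big)_\theta^2\le D^2/a_\theta\le4S .
\]
If $a_\theta\le S$, then $|\sqrt u-\sqrt{a_\theta}|^2\le|u-a_\theta|$ bounds the same quantity by $D\le2S$. Thus $Z(\theta)\le4\int_0^TS\,dt$, which is \eqref{Z}.
\end{proof}

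We can now iterate the three estimates.

\begin{lemma}\label{decay}
There are absolute constants $\varepsilon_1\in(0,1)$ and $\beta\in(0,1/4]$ such that, if
\begin{equation}\label{small}
(X+V+W+A^2+\kappa)(x_0,r)\le\varepsilon_1,
\end{equation}
then $V(y,\rho)\le C(\rho/r)^{2\beta}$ for all $y\in B_{r/2}(x_0)$ and $0<\rho\le r/2$.
\end{lemma}
\begin{proof}
Let $\theta=2^{-m}$ with an integer $m\ge1$, and let $\Lambda\ge1$. Both will be chosen below. All quantities are centered at $y$. Put $r_k=2^{-k-1}r$ and
\[
E_k=(X+V+A^2+\Lambda W+\Lambda^2\kappa)(r_k).
\]
Let $k\ge m$ and suppose that $M=\max\{E_{k-m},\dots,E_k\}\le1$. By \eqref{Z} at the radius $r_{k-m}$,
\[
Z(r_k)\le\big(C\theta+C_\theta\Lambda^{-1}+C_\theta M^{1/2}\big)M .
\]
So \eqref{XV} gives
\[
(X+V)(r_{k+1})\le\big(C\theta^{3/10}+C_\theta\Lambda^{-3/10}+C_\theta M^{3/20}\big)M .
\]
Next we apply \eqref{A} and \eqref{W} at the radius $r_{k+1-m}$, where $R\le CM$ because $Z\le CX$. This yields
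\[
\begin{split}
A(r_{k+1})^2&\le(C\theta^4+C_\theta M)M,\\
\Lambda W(r_{k+1})&\le\big(C\theta^2+C_\theta\Lambda M+C_\theta\Lambda^{-1}\big)M .
\end{split}
\]
Finally $\Lambda^2\kappa(r_{k+1})\le M/4$. Adding these bounds, we get
\[
E_{k+1}\le\Big(\frac14+C\theta^{3/10}+C_\theta\Lambda^{-3/10}+C_\theta\Lambda M^{3/20}\Big)M .
\]
We choose first $m$, then $\Lambda$, and then $\varepsilon_2\in(0,1)$ so that $E_{k+1}\le M/2$ whenever $M\le\varepsilon_2$.

For $0\le k\le m$, each of $X,V,W,A,\kappa$ at $(y,r_k)$ is at most $C_\theta$ times its value at $(x_0,r)$. Hence $E_0,\dots,E_m\le\varepsilon_2$ if $\varepsilon_1$ is small. By induction, $E_k\le2^{-\lfloor k/(m+1)\rfloor}\varepsilon_2$ for all $k$. The lemma follows with $2\beta=1/(m+1)$.
\end{proof}

We call a pair $(x_0,r)$ \emph{good} if $0<r\le1$ and \eqref{small} holds. Smallness of the dissipation alone produces good pairs.

\begin{lemma}\label{good}
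There is an absolute constant $\varepsilon_0>0$ such that, if
\[
\limsup_{r\to0}X(x_0,r)<\varepsilon_0,
\]
then $(x_0,r)$ is good for some $r$. Moreover, there are $r_*,R_*>0$, depending on the solution, such that $(x_0,r_*)$ is good whenever $|x_0|\ge R_*$.
\end{lemma}
\begin{proof}
Let $N=V+W+A^2$, and suppose that $X(r),\kappa(r)\le\varepsilon_0\le1$. Then $R\le C\sqrt{\varepsilon_0(1+N)}$ at the radius $r$. Using $V(\theta r)\le(2\theta)^{-1}V(r/2)$ and \eqref{XV}, \eqref{A}, \eqref{W}, we find
\[
N(\theta r)\le C\theta^2N(r)+C_\theta\sqrt{\varepsilon_0}\,\big(1+N(r)\big).
\]
Fix $\theta$ and then $\varepsilon_0\le\varepsilon_1/4$ so that the right-hand side is at most $N(r)/2+\varepsilon_1/8$. Iterating, we see that $(x_0,\theta^kr_0)$ is good provided that $r_0\le1$ and
\begin{equation}\label{cond}
\kappa(r_0)\le\varepsilon_0,\qquad 2^{-k}N(x_0,r_0)\le\frac{\varepsilon_1}4,\qquad \max_{0\le j\le k}X(x_0,\theta^jr_0)\le\varepsilon_0 .
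\end{equation}
For the first assertion take $r_0$ small and then $k$ large, which is possible by Lemma \ref{finite}. The same lemma allows us to choose $r_0$ and $k$ independent of $x_0$ so that the first two conditions in \eqref{cond} hold. The third then holds for large $|x_0|$, since $\nabla\sqrt u\in L^2(\R^3\times(0,T))$.
\end{proof}

It remains to pass from Lemma \ref{decay} to pointwise bounds. Write $\bv_0=\nabla\phi_0$ and $\phi=\phi_0+\int_0^tu\,ds$, so that $\bv=\nabla\phi$. We use the customary unknown $ue^{\phi}$ (cf.\ \cite{FFH,CPZ2}), whose gradient is $e^\phi\bF$.

\begin{lemma}\label{point}
Let $(x_0,r)$ be good. After the rescaling \eqref{scale},
\begin{equation}\label{uF}
u\le C,\qquad |\bF|\le C\max\{1,t^{-1/2}\}\qquad\text{in }B_{1/8}\times(0,T).
\end{equation}
For each $t_1>0$, $u$ and $\bF$ are H\"older continuous in $B_{1/8}\times[t_1,T)$, with an absolute exponent and with norms bounded in terms of $t_1$ only.
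\end{lemma}
\begin{proof}
By Lemma \ref{decay} and $V(1)\le1$, the field $\mathbf b=1_{B_{1/2}\times(0,T)}\bv$ satisfies
\begin{equation}\label{mor}
\sup_t\int_{B_\rho(y)}|\mathbf b|^2dx\le C\rho^{1+2\beta}\qquad(y\in\R^3,\ \rho>0).
\end{equation}

{\bf Step 1.} We show that $u\le C$ in $B_{1/4}\times(0,T)$ by a bootstrap in Morrey spaces, of the kind used for the Navier--Stokes equations in \cite{OL}. For space-time points $p=(x,t)$ and $p'=(x',t')$ let $d(p,p')=\max\{|x-x'|,|t-t'|^{1/2}\}$, and let $Q_\rho(p)$ denote the balls of this metric. By \eqref{mor}, $\int_{Q_\rho}|\mathbf b|\,dp\le C\rho^{4+\beta}$. A dyadic decomposition then gives
\begin{equation}\label{kato}
\int_{Q_\rho(p_0)}\frac{|\mathbf b(p)|}{d(p,p')^4}\,dp\le C\rho^\beta\Big(1+\frac{d(p_0,p')}\rho\Big)^{-4}.
\end{equation}

For $1/4\le\ell\le1/2$ let $\nu_\ell$ be the measure $1_{B_\ell}u|\mathbf b|\,dxdt$. By \eqref{uv} and \eqref{small}, the integral of $u+u|\bv|$ over $B_1\times(t-1,t)$ is at most $C$ for every $t$. Define $u_1$ by \eqref{u1} with $B_\ell$ in place of $B_1$. Then $u-u_1$ is caloric in $B_\ell\times(t-1,t)$, with $L^1$ norm at most $C$. Since $u_0\le1$ and the gradient of the heat kernel is bounded by $Cd^{-4}$, we obtain for $\ell'<\ell$
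\begin{equation}\label{pot}
u(p)\le C_{\ell,\ell'}+C\int_{Q_1(p)}\frac{d\nu_\ell(p')}{d(p,p')^4}\qquad\text{for a.e. }p\in B_{\ell'}\times(0,T).
\end{equation}

Suppose that $\nu_\ell(Q_\rho)\le C\rho^\gamma$ for all balls with $\rho\le2$, where $0\le\gamma<4$. This is true for $\ell=1/2$ and $\gamma=0$. Multiply \eqref{pot} by $|\mathbf b|$, integrate over a ball $Q_\rho$ with $\rho\le1$, and use \eqref{kato}. We get
\[
\nu_{\ell'}(Q_\rho)\le C_{\ell,\ell'}\rho^{4+\beta}+C\rho^\beta\sum_{j\ge0}2^{-4j}(2^j\rho)^\gamma\le C_{\ell,\ell',\gamma}\,\rho^{\gamma+\beta}.
\]
For $1\le\rho\le2$ this bound is trivial. The exponent may always be decreased, so after a fixed number of steps we reach $\gamma=4+\beta/2$ with $\ell=1/3$. The integral in \eqref{pot} is then bounded, and the claim follows.

{\bf Step 2.} In $B_{1/4}\times(0,T)$ we now know that $\phi_t=u$ is bounded, and $\phi$ is uniformly $\beta$-H\"older in $x$ by \eqref{mor} and Morrey's Dirichlet growth theorem. Also $\bF$ is square integrable there on bounded time intervals. We may therefore test $u_t=\nabla\cdot\bF$ with $e^\phi$ times a smooth function. For every constant $\bar\phi$, the function $w=ue^{\phi-\bar\phi}$ satisfies
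\begin{equation}\label{w}
\nabla w=e^{\phi-\bar\phi}\bF,\qquad w_t-\Delta w=-\bv\cdot\nabla w+uw .
\end{equation}

Fix $y\in B_{1/8}$ and $t_0\in(0,T)$. Take $\bar\phi=\phi(y,t_0)$ and $\ell=\frac18\min\{1,\sqrt{t_0}\}$, and rescale $B_\ell(y)\times(t_0-\ell^2,t_0]$ to the unit backward cylinder $Q_1^-$, leaving the values of $w$ unchanged. The equation for $w$ keeps its form, $u$ and $w$ are bounded by $C$, and \eqref{mor} persists. By Lemma \ref{morrey}, the right-hand side of the equation is in $L^2_tH^{-1}_x$. Testing with $w$ times the square of a cutoff gives $\iint_{Q^-_{3/4}}|\nabla w|^2\le C$.

On any backward cylinder $Q_\rho^-\subset Q_{3/4}^-$ write $w=h+w_1$, where $h$ is caloric and $w_1$ vanishes on the parabolic boundary. The energy estimate and Lemma \ref{morrey} give
\[
\iint_{Q_\rho^-}|\nabla w_1|^2\le C\rho^{2\beta}\iint_{Q^-_\rho}|\nabla w|^2+C\rho^7 .
\]
For cylinders with a common vertex, let
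\[
\Phi_1(\rho)=\iint_{Q_\rho^-}|\nabla w|^2,\qquad \Phi_2(\rho)=\min_{\mathbf e\in\R^3}\iint_{Q_\rho^-}|\nabla w-\mathbf e|^2 .
\]
The interior estimates for $\nabla h$ imply, for $s\le\rho$,
\[
\begin{split}
\Phi_1(s)&\le C\big((s/\rho)^5+\rho^{2\beta}\big)\Phi_1(\rho)+C\rho^7,\\
\Phi_2(s)&\le C(s/\rho)^7\Phi_2(\rho)+C\rho^{2\beta}\Phi_1(\rho)+C\rho^7 .
\end{split}
\]
Recall the iteration lemma \cite[Chapter III, Lemma 2.1]{Gia}: if $\Phi\ge0$ is nondecreasing and $\Phi(s)\le C((s/\rho)^{\gamma_1}+\epsilon)\Phi(\rho)+C\rho^{\gamma_2}$ for $s\le\rho\le\rho_0$, with $0<\gamma_2<\gamma_1$ and $\epsilon$ sufficiently small, then $\Phi(s)\le C'(1+\rho_0^{-\gamma_2}\Phi(\rho_0))s^{\gamma_2}$. For vertices in $Q^-_{1/2}$ it gives first $\Phi_1(s)\le Cs^{5-\beta}$, and then $\Phi_2(s)\le Cs^{5+\beta}$. By Campanato's criterion, $\nabla w$ is bounded and H\"older continuous in $Q_{1/2}^-$, with absolute bounds.

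Scaling back and using \eqref{w}, we obtain the assertions on $\bF$ and the H\"older continuity of $u=we^{\bar\phi-\phi}$ in $x$. The H\"older continuity of $u$ in $t$ follows by mollifying $u_t=\nabla\cdot\bF$ in $x$.
\end{proof}

\section{Proof of Theorem \ref{th1}}
We begin with the construction of a solution. Let $j^\delta$ be a standard radial mollifier, $0<\delta<1$, and consider
\begin{equation}\label{app}
\begin{cases}
u^\delta_t-\Delta u^\delta=\nabla\cdot\big(u^\delta\,(j^\delta*\bv^\delta)\big),\qquad \bv_t^\delta=j^\delta*\nabla u^\delta,\\
u^\delta(0)=\delta+(1-\delta)\,j^\delta*u_0,\qquad \bv^\delta(0)=j^\delta*\bv_0 .
\end{cases}
\end{equation}

\begin{proposition}\label{exist}
Problem \eqref{app} has a unique global solution with $(u^\delta-1,\bv^\delta)\in C([0,\infty);H^k)$ for all $k$. Along a sequence $\delta\to0$, these solutions converge to a suitable weak solution on $[0,\infty)$ satisfying \eqref{gei}.
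\end{proposition}
\begin{proof}
Every Sobolev norm of $j^\delta*\bv^\delta$ is bounded by a multiple of $\norm{\bv^\delta}_{L^2}$. A contraction argument for the Duhamel formula gives a unique local solution. As long as $\norm{\bv^\delta}_{L^2}$ stays bounded, $u^\delta$ solves a linear parabolic equation with smooth bounded coefficients. Hence all $H^k$ norms stay finite, and $\inf u^\delta>0$ on bounded time intervals by the maximum principle. Since convolution with $j^\delta$ is symmetric, \eqref{gei} holds with equality for $(u^\delta,\bv^\delta)$. Its initial entropy is at most $\mathcal E(0)$ by convexity. Thus the solution is global, and \eqref{z} and \eqref{integr} hold uniformly in $\delta$.

Multiply the two equations by $\psi\ln u^\delta$ and $\psi\bv^\delta$. We obtain \eqref{lei} with equality, with $j^\delta*\bv^\delta$ in the flux term, and with the additional term
\[
\int_0^t\!\!\int\bv^\delta\cdot\big(\psi\,(j^\delta*\nabla u^\delta)-j^\delta*(\psi\nabla u^\delta)\big)\,dxds .
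\]
For a fixed large ball $B$, the commutator is pointwise bounded by $C_\psi\delta\,j^\delta*(1_B|\nabla u^\delta|)$. Since $\norm{j^\delta}_{L^{6/5}}=C\delta^{-1/2}$, its $L^2$ norm is at most $C_\psi\delta^{1/2}\norm{\nabla u^\delta}_{L^{3/2}(B)}$. By \eqref{integr}, the additional term tends to zero.

Locally, $u^\delta$ is bounded in $L^2_tW^{1,1}_x$ and $u_t^\delta$ is bounded in $L^{7/6}_tH_x^{-3}$. By the Aubin--Lions--Simon lemma \cite{Sim}, a subsequence converges in $L^1_{\rm loc}$ and almost everywhere to some $u\ge0$. Equicontinuity in time and the entropy bound show that, for every $t$, $u^\delta(t)\rightharpoonup u(t)$ in $L^1_{\rm loc}$ and $\bv^\delta(t)\rightharpoonup\bv(t)$ in $L^2$, and that the limits are weakly continuous. By \eqref{integr}, Vitali's theorem and interpolation,
\[
u^\delta\to u,\qquad u^\delta\ln u^\delta\to u\ln u\qquad\text{locally in }L^1_tL^2_x .
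\]
Also $j^\delta*\bv^\delta\to\bv$ weakly-$*$ in $L^\infty_tL^2_x$. We can thus pass to the limit in the equations and in the right-hand side of \eqref{lei}. The initial terms converge by dominated convergence. The remaining terms in \eqref{lei} and \eqref{gei} are weakly lower semicontinuous.
\end{proof}

This proves (i). Now let $(u,\bv)$ be any suitable weak solution on $[0,T)$.

\medskip
{\bf Step 1: the singular set.} Define
\[
\Sigma=\R^3\setminus\bigcup\big\{B_{r/8}(x_0):\ (x_0,r)\text{ is good}\big\}.
\]
This set is closed, and it is bounded by Lemma \ref{good}. The function $\mathcal D(x)=\int_0^T|\nabla\sqrt u(x,t)|^2dt$ belongs to $L^1(\R^3)$, and the same lemma gives
\[
\Sigma\subset\Big\{x_0:\ \limsup_{r\to0}\frac1r\int_{B_r(x_0)}\mathcal D\,dx>0\Big\}.
\]
For any integrable $\mathcal D$ the set on the right is $\mathcal H^1$-null \cite[Section 2.4.3]{EG}. Hence $\mathcal H^1(\Sigma)=0$.

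Let $O\supset\Sigma$ be open. By compactness and Lemma \ref{good}, $\R^3\setminus O$ is covered by balls $B_{r/8}(x_0)$ with $(x_0,r)$ good and with $r$ taking only finitely many values. Lemma \ref{point} gives the boundedness of $u$ on these balls and the H\"older continuity of $u$ and $\bF$. Solving $\bv_t+u\bv=\bF$ for almost every $x$ in such a ball, we have for $0\le t_1\le t$
\begin{equation}\label{ode}
|\bv(t)|\le e^{-\int_{t_1}^tu}\,|\bv(t_1)|+\int_{t_1}^te^{-\int_s^tu}\,|\bF(s)|\,ds .
\end{equation}
With $t_1=0$ and \eqref{uF}, this shows that $\bv$ is bounded on these balls, uniformly on bounded time intervals.

\medskip
{\bf Step 2: large time.} Let $T=\infty$, and let $B$ be one of the covering balls. On $B$ we have $|u-1|\le C_O|z|$ and $|\bF|\le C_O(|\nabla\sqrt u|+|\bv|)$. By the Sobolev inequality,
\[
\int_t^{t+1}\!\!\int_B\big(|u-1|+|\bF|\big)dxds\le C_O\int_t^{t+1}\Big(\norm{\nabla\sqrt u}_{L^2}+\sup_{x}\norm{\bv}_{L^{6/5}(B_1(x))}\Big)ds .
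\]
The right-hand side tends to zero by Definition \ref{def}(a) and \eqref{vL2}. For $t\ge1$ the H\"older norms of $u$ and $\bF$ are bounded uniformly over the covering. It follows that $u\to1$ and $\bF\to0$ uniformly in $\R^3\setminus O$. In particular $u\ge1/2$ there after some time. For all large $t_1$ and all $t\ge t_1$, \eqref{ode} gives
\[
\norm{\bv(t)}_{L^\infty(\R^3\setminus O)}\le e^{-(t-t_1)/2}\norm{\bv(t_1)}_{L^\infty(\R^3\setminus O)}+2\sup_{s\ge t_1}\norm{\bF(s)}_{L^\infty(\R^3\setminus O)} .
\]
This proves that $\bv$ is bounded in $(\R^3\setminus O)\times(0,\infty)$. Letting $t\to\infty$ and then $t_1\to\infty$ proves \eqref{conv1}.

Since $\Sigma$ has Lebesgue measure zero, $|O|$ can be made arbitrarily small. By the entropy bound, $\int_O(|u-1|+|\bv|^p)\,dx\to0$ as $|O|\to0$, uniformly in $t$, for $p<2$. Together with \eqref{conv1} this gives \eqref{conv2}.

\medskip
{\bf Step 3: smooth data.} Let $u_0$ and $\bv_0$ be smooth. On one of the covering balls and on a bounded time interval, $w=ue^\phi$ is a bounded weak solution of the linear equation in \eqref{w}. Its coefficients $\bv$ and $u$ are bounded, and its initial value is smooth. By the local $W^{2,1}_p$ estimates \cite[Chapter IV]{LSU}, $w$ and $\nabla w$ are locally H\"older continuous up to $t=0$.

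Suppose that the spatial derivatives of $w$ up to order $j\ge1$ have this property. The identities
\[
e^\phi=e^{\phi_0}+\int_0^tw\,ds,\qquad u=we^{-\phi},\qquad\bv=\nabla\phi
\]
show that the spatial derivatives of $-\bv\cdot\nabla w+uw$ up to order $j-1$ have it too. The local Schauder estimates then give it for the derivatives of $w$ up to order $j+1$. By induction it holds for all spatial derivatives, and the time derivatives are obtained from \eqref{hp}. This completes the proof of Theorem \ref{th1}. \qed

\section{Proof of Theorem \ref{th2}}
Let $(u,\bv)$ be the solution given by Theorem \ref{th1}(i) for $\bv_0=-\nabla\ln c_0$, and set
\[
c=c_0\exp\Big(-\int_0^tu\,ds\Big).
\]
Since $u$ is locally integrable, $0<c\le c_0$ almost everywhere and $c_t=-uc$. Moreover $\nabla\ln c=-\bv$, so $(u,c)$ solves \eqref{ks}.

It remains to study
\[
q=\ln\frac{e^tc}{c_\infty}=\ln\frac{c_0}{c_\infty}-\int_0^t(u-1)\,ds .
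\]
By \eqref{z}, $q(t)\in L^6+L^3$. Since $\nabla q=-\bv$, the Sobolev inequality gives $\sup_t\norm{q(t)}_{L^6}<\infty$.

Given an open set $O\supset\Sigma$, choose $\rho\in(0,1)$ and an open set $O'\supset\Sigma$ such that $B_\rho(x)\cap O'=\emptyset$ for all $x\notin O$. For such $x$ and for $R\ge1$, compare $q(x,t)$ first with its mean over $B_\rho(x)$ and then with its mean over $B_R(x)$. The Poincar\'e and H\"older inequalities yield
\[
|q(x,t)|\le\rho\,\norm{\bv(t)}_{L^\infty(\R^3\setminus O')}+C_{\rho,R}\norm{\bv(t)}_{L^1(B_R(x))}+CR^{-1/2}\norm{q(t)}_{L^6}.
\]
With $R=1$ this shows that $q$ is bounded in $(\R^3\setminus O)\times[0,\infty)$, which is the two-sided bound for $c$. By \eqref{conv1} and \eqref{conv2}, the first two terms tend to zero as $t\to\infty$, uniformly in $x\notin O$. Letting $R\to\infty$ afterwards, we conclude that $q(t)\to0$ uniformly in $\R^3\setminus O$. This proves Theorem \ref{th2}. \qed

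\end{document}
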